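# Universally normal fans and the Gröbner stratification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cartwright proved that the Gröbner and topological stratifications of a tropical variety agree at locally matroidal points. We show that a local fan forces them to agree if and only if all its realizations are normal. We give combinatorial criteria for this property that strictly contain the matroidal case and Schock's quasilinear case. We also show that tropical Poincaré duality is not sufficient. In every positive characteristic there is a non-normal surface whose tropicalization is a saturated integral tropical homology manifold.

## 1. Introduction

Let $N$ be a lattice with dual $M$, and let $T=N\otimes\mathbb G_m$. Let $K$ be a field with a split real valuation and residue characteristic $p\ge0$. Initial degenerations commute with extension of $K$ [C, Lemma 2], so we take $K$ algebraically closed. A *variety* $V\subset T_K$ is a reduced equidimensional closed subscheme.

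The *Gröbner strata* of $\operatorname{Trop}V$ are the connected components of the loci where $\operatorname{in}_wV\subset T$ is constant. The *topological stratum* through $w$ is, near $w$, the translate of the lineality space of the support of the local fan at $w$. The stratifications *agree at $w$* if the two strata through $w$ coincide near $w$.

### Previous results

Katz and Payne [KP, Prop. 4.2] showed that realizations of matroid fans are linear. Cartwright [C, Thm. 8] deduced that at a locally matroidal point $w$, the scheme $\operatorname{in}_wV$ is linear and the stratifications agree near $w$.

The widest extension I know is due to Schock [S]. *Quasilinear* fans are built from complete fans by tropical modifications along quasilinear divisors. Schock proved that a complex variety with quasilinear tropicalization is irreducible and *schön*, meaning that all its initial degenerations are smooth. Cartwright's argument then gives agreement for these fans.

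Amini and Piquerez [AP] showed that quasilinear fans are *homologically smooth*, that is, they satisfy tropical Poincaré duality locally. This makes homological smoothness the natural candidate for a further extension. In [AAPS] it is studied with schönness as an additional hypothesis.

### New results

A *tropical fan* means a nonzero, pure-dimensional, balanced rational fan with positive integer weights, up to refinement. It is *indecomposable* if it is not a sum of two tropical fans. A *realization* of $F$ is an effective cycle $Y$ on $T_k$ with $\operatorname{Trop}Y=F$, where $k$ is any trivially valued algebraically closed field of characteristic $p$.

**Definition.** A tropical fan $F$ is *universally normal* (in characteristic $p$) if every realization of $F$ is an integral normal variety with coefficient one. A variety $V$ *has type $F$ at $w$* if its weighted local fan at $w$ is
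$$F\times\mathbb R^a\times\{0\}\subset N_{\mathbb R}\times\mathbb R^a\times\mathbb R^b$$
for some $a,b\ge 0$, after a lattice isomorphism.

**Theorem A.** *For a tropical fan $F$ and a fixed $p$, the following are equivalent.*

1. *$F$ is universally normal.*
2. *Whenever $V$ has type $F$ at $w$, the scheme $\operatorname{in}_wV$ is reduced.*
3. *Whenever $V$ has type $F$ at $w$, the stratifications agree at $w$.*

*If these hold, then $\operatorname{in}_wV\cong Y\times\mathbb G_m^a$ for a realization $Y$ of $F$.*

*If they fail, then for every lattice polytope $\Delta\subset\mathbb R^a$ there is a normal variety $V$ with local fan $F\times\mathbb R^a\times\{0\}$ at $0$ whose Gröbner stratification induces the normal fan of $\Delta$ on $\mathbb R^a$ near $0$. If $F$ is indecomposable, this $V$ is irreducible.*

The implication (1)⇒(2) follows Cartwright's method. The converse shows that universal normality is the weakest possible hypothesis on the type. The next theorem verifies it from the fan alone.

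**Theorem B.** *An indecomposable tropical fan $F$ of dimension $d$ is universally normal in each of the following cases.*

1. *There is an isomorphism $N\cong\mathbb Z^{n_1}\oplus\dots\oplus\mathbb Z^{n_r}$ for which all stable intersection numbers $H_1^{a_1}\cdots H_r^{a_r}\cdot F$ with $\sum a_i=d$ are at most $1$. Here $H_i$ is the pullback of the standard tropical hyperplane in $\mathbb R^{n_i}$. In this case, if $V$ has type $F$ at $w$, then all initial degenerations near $w$ are reduced and Cohen–Macaulay, and the stratifications agree near $w$.*
2. *There is a homomorphism $\pi:N\to\mathbb Z^d$ such that $\pi_*F=\mathbb R^d$ with weight one, and $\pi_*Z\neq0$ for every $(d-1)$-dimensional tropical fan $Z$ supported in $|F|$. In this case every realization is isomorphic to an open subset of $\mathbb G_m^d$.*

Cartwright's theorem is the case $r=1$ of (1), since matroid fans have degree one. Case (2) contains all quasilinear fans. It shows that $V$ is schön, over any $K$, whenever its type at every point is as in (2). Each case contains fans that are not quasilinear (§4). Related degree-one conditions are studied combinatorially by Li [L].

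In two families we obtain combinatorial conditions that are necessary and sufficient.

**Theorem C.**

1. *Let $F$ be one-dimensional, with primitive ray generators $v_1,\dots,v_s$ repeated according to weight. Assume that the torsion subgroup of $N/\sum\mathbb Zv_i$ is cyclic of order not divisible by $p$. Then $F$ is universally normal if and only if it is indecomposable and $\sum_i\max(\langle u,v_i\rangle,0)=1$ for some $u\in M$.*
2. *Let $F$ be the tropical hypersurface of a lattice polytope $\Delta$ of dimension at least $2$. All local fans of $F$ are universally normal if and only if all two-dimensional faces of $\Delta$ are unimodular triangles.*

Finally, neither Cartwright's theorem nor Schock's extends to homologically smooth fans. The terms below are defined in §6.

**Theorem D.** *In every characteristic there is a fan with weights one that is homologically smooth over $\mathbb Z$ but not universally normal. For every prime $p$ there is a non-normal integral surface over $\overline{\mathbb F}_p$ whose tropicalization has weights one, is matroidal away from the origin, is homologically smooth over $\mathbb Z$, and is saturated.*

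I do not know whether a saturated example exists in characteristic zero.

## 2. Tools

We use the following known results.

**(T1)** A nonempty $\operatorname{in}_wV$ has pure dimension $\dim V$. Its cycle is additive over the components of $V$ and realizes the local fan at $w$. For small $\delta$ we have $\operatorname{in}_{w+\delta}V=\operatorname{in}_\delta\operatorname{in}_wV$. See [G, §§10, 13] and [C, Lemma 4].

**(T2)** Tropicalization of cycles commutes with pushforward along homomorphisms of tori [ST], [G, §13]. Here an integral $Y$ pushes forward to the closure of its image times the degree of the map, or to zero if the dimension drops.

**(T3)** If $\operatorname{in}_wV$ is reduced, then the stratifications agree at $w$ [C, Props. 5, 6].

**(T4)** (Hironaka's lemma, [C, Thm. 11].) Let $V$ be integral. If $\operatorname{in}_wV$ is generically reduced and its reduction is integral and normal, then $\operatorname{in}_wV$ is reduced.

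**(T5)** (Brion [B], in the form [CDG, Thm. 1.11, Cor. 1.12].) An integral subvariety of a product of projective spaces with all multidegrees at most $1$ is normal. Every multigraded ideal with the same Hilbert series as its ideal is radical and has Cohen–Macaulay quotient.

## 3. Proof of Theorem A

**(1)⇒(2).** Let $Z$ be a component of $\operatorname{in}_wV$, with its reduced structure. Its image in $\mathbb G_m^b$ has tropicalization $\{0\}$, so it is a point $c$. The closure $Y$ of its image in $T$ has tropicalization inside $|F|$, so $\dim Y\le\dim F$. Comparing dimensions gives $Z=Y\times\mathbb G_m^a\times\{c\}$.

The sum of these $Y$, taken with the multiplicities of the components $Z$, realizes $F$. So there is just one component, it has multiplicity one, and it is normal.

By (T1), exactly one component $V_1$ of $V$ has nonempty initial degeneration at $w$. The ideal of the union of the others contains an element with initial form $1$. Multiplying the ideal of $V_1$ by this element shows that $\operatorname{in}_wV=\operatorname{in}_wV_1$. Now (T4) gives $\operatorname{in}_wV=Z$.

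**(2)⇒(3)** is (T3).

**The construction.** Suppose (1) fails. Then $F$ has a realization $Y_1+\dots+Y_s$ over some $k$, with the $Y_i$ integral and possibly repeated, such that $s\ge2$ or $Y_1$ is not normal. Translate the $Y_i$ so that each contains the identity.

Let $B$ be the product of the normalizations of the rings $k[Y_i]$, and let $A$ be the image of $k[M]$ in $B$. Then $A\ne B$. For $s=1$ this is the assumption, and for $s\ge2$ it holds because $\operatorname{Spec}A$ is connected and $\operatorname{Spec}B$ is not.

Choose generators $f_1,\dots,f_r$ of the $A$-module $B$. Let $K=k((t^{\mathbb R}))$, with valuation ring $(R,\mathfrak m)$, and let $z=(z_1,\dots,z_a)$. For each $j$ and each vertex $e$ of $\Delta$, put
$$u_{j,e}=1+t\,z^ef_j\in B_K[z^{\pm1}].$$
Let $V$ be the open subset of $\operatorname{Spec}B_K[z^{\pm1}]$ where all $u_{j,e}$ are invertible. It is normal and equidimensional, and irreducible if $s=1$. Since $f_j=(u_{j,e}-1)/(tz^e)$, the characters in $M$ together with the $z_i$ and the $u_{j,e}$ embed $V$ as a closed subscheme of a torus.

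Let $w=(0,\delta,0)$, with $\delta\in\mathbb R^a$ so small that $\mu=1+\min_e\langle e,\delta\rangle>0$. Put $y_i=t^{-\delta_i}z_i$. The $R$-algebra generated by $A$, the $y_i^{\pm1}$ and the $u_{j,e}$ is
$$C=(A_R+t^\mu B_R)[y^{\pm1}].$$
Choosing a $k$-linear complement to $A$ in $B$, we find
$$C/\mathfrak mC=\big(A\oplus\epsilon\,(B/A)\big)[y^{\pm1}],\qquad\epsilon^2=0,$$
where $t^\mu b$ maps to $\epsilon\bar b$. The image of $u_{j,e}$ is $1+\epsilon y^e\bar f_j$ if $e$ minimizes $\langle\cdot,\delta\rangle$, and is $1$ otherwise. These images are units, so $\operatorname{in}_wV=\operatorname{Spec}C/\mathfrak mC$, embedded by these formulas.

The $A$-modules $A\oplus B/A$ and $B$ have the same length at each minimal prime. Hence the cycle of $\operatorname{in}_0V$ is $\sum_i Y_i\times\mathbb G_m^a\times\{1\}$, and the local fan at $0$ is $F\times\mathbb R^a\times\{0\}$.

Some $\bar f_j$ is nonzero. So the subscheme $\operatorname{in}_wV$ determines, and is determined by, the set of vertices minimizing $\langle\cdot,\delta\rangle$. This proves the last part of the theorem. Near $0$ the space $\mathbb R^a$ lies in one topological stratum, so taking $\Delta=[0,1]$ proves **(3)⇒(1)**. ∎

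## 4. Proof of Theorem B

Since $F$ is indecomposable, every realization $Y$ is integral with coefficient one.

**(1)** Let $\overline Y$ be the closure of $Y$ in $\prod\mathbb P^{n_i}$. Any $d$ general hyperplanes pulled back from the factors meet $\overline Y$ only inside $T$. They are general translates of the standard hyperplanes. By [MS, Thm. 3.6.1], the multidegrees of $\overline Y$ are therefore the given stable intersection numbers. So $Y$ is normal by (T5).

Each $\operatorname{in}_\delta Y$ is open in the scheme defined by an initial ideal of the ideal of $\overline Y$. By (T5) it is reduced and Cohen–Macaulay. If $V$ has type $F$ at $w$, then §3 gives $\operatorname{in}_wV=Y\times\mathbb G_m^a\times\{c\}$. The remaining claims follow from (T1) and (T3).

**(2)** We use the classical purity argument for birational maps to a factorial variety. By (T2), the map $\pi:Y\to\mathbb G_m^d$ is birational and contracts no divisor. Thus $A=k[\mathbb G_m^d]$ is a subring of $k[Y]$ with the same fraction field.

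Write $b\in k[Y]$ as $f/g$, with $f,g\in A$ coprime. If $g$ were not a unit on $Y$, it would vanish on a prime divisor of $Y$, and so would $f=bg$. That divisor would map into $V(f,g)$, which has codimension at least two. This is impossible, so $g$ is a unit on $Y$. Applying this to algebra generators of $k[Y]$ shows that $k[Y]$ is a localization of $A$ at one element. ∎

### Comparison with quasilinear fans

**Lemma 1.** *A fan obtained from $\mathbb R^d$ with weight one by tropical modifications along arbitrary effective divisors is indecomposable and satisfies B(2). In particular this holds for quasilinear fans.*

*Proof.* For one modification $\pi:\widetilde F\to F$ we have $\pi_*\widetilde F=F$ and $\pi|\widetilde F|=|F|$. The kernel of $\pi$ is a line $L$ not contained in $|\widetilde F|$. We claim that $\pi_*Z\ne0$ for every tropical fan $Z$ supported in $|\widetilde F|$.

Otherwise the span of every maximal cone of $Z$ contains $L$. Take a line parallel to $L$ through a general point of $Z$. It could leave $|Z|$ only through the relative interior of a codimension-one cone $\tau$ with $L\not\subset\operatorname{span}\tau$. All maximal cones containing $\tau$ span $L+\operatorname{span}\tau$, so by balancing there is one on each side of $\tau$. Hence the line lies in $|Z|$. Scaling gives $L\subset|Z|$, a contradiction.

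The claim passes to compositions. This gives B(2). It also gives indecomposability, because $\mathbb R^d$ with weight one is indecomposable. ∎

The following examples show that both cases of Theorem B go further.

- The fan with rays $(1,0,0)$, $(-1,-2,-2)$, $(0,1,0)$, $(0,0,1)$, $(0,1,1)$ and weights one is indecomposable. It satisfies B(2) for the first coordinate. Its rays satisfy two independent relations, so it is not homologically smooth, and hence not quasilinear.
- Consider the surfaces $\alpha(xy+z)+\beta(xz+y)+\gamma(yz+x)=0$ with $\alpha\beta\gamma\ne0$. Their Newton polytope is an octahedron with unimodular facets. So their fan is indecomposable, and it satisfies B(1) for $(\mathbb P^1)^3$. When $\alpha+\beta+\gamma=0$ the surface is singular at $(1,1,1)$. Thus B(1) covers fans that do not force smoothness.

## 5. Proof of Theorem C

**(1)** Sufficiency is B(2), whose condition on $Z$ is automatic when $d=1$.

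For necessity, view the $v_i$ as cocharacters. For distinct $a_1,\dots,a_s\in k$, define
$$\psi:\mathbb P^1\setminus\{a_1,\dots,a_s\}\to T,\qquad\psi(t)=\prod_iv_i(t-a_i).$$
Since $\sum v_i=0$, we have $\psi(\infty)=1$. By (T2), applied to the line $t\mapsto(t-a_i)_i$ in $\mathbb G_m^s/\mathbb G_m$, the image cycle of $\psi$ realizes $F$. So every one-dimensional tropical fan is realizable, and a universally normal one must be indecomposable.

Let $G$ be the cokernel of $M\to\mathbb Z^s$, $u\mapsto(\langle u,v_i\rangle)_i$. By Smith normal form, its torsion subgroup is isomorphic to that of $N/\sum\mathbb Zv_i$. Hence $G$ embeds in $k^*$ for a sufficiently large $k$.

Suppose no $u$ as in the statement exists. Then the basis vectors of $\mathbb Z^s$ have distinct classes in $G$. Take the $a_i$ to be their images in $k^*$. For every $u\in M$,
$$\chi^u(\psi(0))=\prod_i(-a_i)^{\langle u,v_i\rangle}=1,$$
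so $\psi(0)=\psi(\infty)$. Thus $\psi$ is not birational onto a normal curve, and $F$ is not universally normal.

**(2)** The local fans of $F$ are the hypersurfaces of the positive-dimensional faces of $\Delta$. Their realizations are the divisors of Laurent polynomials $f$ with those Newton polytopes.

Suppose all two-dimensional faces are unimodular triangles. Given such an $f$, let $Z$ be the scheme defined by $f$ and the $x_i\partial_if$. Suppose $w$ selects a face of dimension at most two. Then the exponents of $g=\operatorname{in}_wf$ are affinely independent over every field. So the span of $g$ and the $x_i\partial_ig$ contains a monomial. These polynomials lie in the initial ideal of $Z$, so $w\notin\operatorname{Trop}Z$.

Therefore $Z$ has codimension at least three in $T$. By Serre's criterion the scheme $V(f)$ is normal. It is also irreducible. Indeed, if $f=f_1f_2$ with nonunit factors, we could translate $V(f_2)$ to meet $V(f_1)$ and obtain a non-normal hypersurface with the same Newton polytope.

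Conversely, suppose all local fans are universally normal. Then all edges of $\Delta$ are primitive, since a longer edge gives a reducible realization. Let $S$ be the set of lattice points of a two-dimensional face, and suppose $|S|\ge4$.

For a vertex $v$, the set $S\setminus\{v\}$ is not collinear, because the edges are primitive. It consists of all lattice points of its convex hull, so it contains a unimodular triangle. Hence there is an integral affine relation among the points of $S$ in which $v$ has coefficient $1$.

A general $k$-linear combination $(c_a)_{a\in S}$ of these relations is nonzero at all vertices and satisfies $\sum c_a=0$ and $\sum c_aa=0$. Then $\sum c_ax^a$ defines the product of a torus with a curve that is singular at $(1,1)$. This contradicts universal normality. ∎

## 6. Proof of Theorem D

For a cone $\sigma$ of a fan $\Sigma$, let $N_\sigma=N\cap\operatorname{span}\sigma$. Put
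$$\mathbf F_j(\tau)=\sum_{\sigma\supseteq\tau}\textstyle\bigwedge^jN_\sigma.$$
Let $C_j$ be the cellular complex with $\bigoplus_{\dim\tau=i}\mathbf F_j(\tau)$ in degree $i$.

A $d$-dimensional tropical fan satisfies *integral Poincaré duality* if each $C_j$ has homology only in degree $d$, and contraction with the fundamental class is an isomorphism $\mathbf F_{d-j}(0)^*\to H_d(C_j)$. It is *homologically smooth over $\mathbb Z$* if it and all its star fans satisfy this duality. This implies the rational notion used in [AP] and [AAPS]. We call $\Sigma$ *saturated* if every $\mathbf F_j(\tau)$ is saturated in $\bigwedge^jN$.

The first assertion of Theorem D is elementary. The curve $x+y+x^{-1}y^{-1}=3$ is singular at $(1,1)$. Its fan has rays $(2,-1),(-1,2),(-1,-1)$ with weights one. In the index-three lattice that these generate, it is the standard tropical line. So it is homologically smooth over $\mathbb Z$.

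The rest of this section constructs the saturated example.

### 6.1. A criterion for duality

**Lemma 2.** *Let $\Sigma$ be a two-dimensional simplicial tropical fan with weights one and primitive ray generators $v_i$. Let $\Gamma$ be the graph whose vertices are the rays and whose edges are the two-dimensional cones. Assume that $\Gamma$ is connected and that:*

- *(i) for each $i$ there is a relation $R_i$: $b_iv_i+\sum_{j\sim i}v_j=0$, and $v_i$ together with all but one of its neighbours is part of a basis of $N$;*
- *(ii) the generators $v_i$ and relations $R_i$ present $N$;*
- *(iii) for every field $\Lambda$, the map $\theta:H^1(\Gamma,\Lambda)\to\bigwedge^2N\otimes\Lambda$, $c\mapsto\sum_{\text{edges}}c(ij)\,v_i\wedge v_j$, is injective.*

*Then $\Sigma$ is matroidal away from $0$, saturated, and homologically smooth over $\mathbb Z$.*

*Proof.* By (i), the star of each ray is a standard tropical line in a saturated sublattice. So only the origin needs attention.

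The relations $R_i$ make $\theta$ well defined. By (iii), $\theta$ identifies $H^1(\Gamma,\mathbb Z)$ with $\mathbf F_2(0)$, and this subgroup is saturated. By (ii), $\mathbf F_1(0)=N$.

*The complex $C_0$* is the augmented chain complex of $\Gamma$. Its only homology is $H_1(\Gamma,\mathbb Z)$, and the duality map is the transpose of the isomorphism $\theta$.

*The complex $C_2$.* The group at ray $i$ has generators $v_i\wedge v_j$ for $j\sim i$, and the only relation is that their sum is zero. Since $\Gamma$ is connected, the kernel of the top differential is generated by the fundamental class. Its cokernel is $H^1(\Gamma,\mathbb Z)$, which maps isomorphically to $\mathbf F_2(0)$.

*The complex $C_1$.* The cokernel of the top differential has generators $v_i$ and relations $R_i$, so it is $N$. A top chain assigns to each oriented edge $ij$ a vector $a_{ij}v_j-a_{ji}v_i$. By (i), it is a cycle exactly when $a_{ij}=a_i$ is independent of $j$ and $b_ia_i+\sum_{j\sim i}a_j=0$ for all $i$. By (ii), this says that $a_i=\langle u,v_i\rangle$ for a unique $u\in M$. So the cycles are exactly the contractions of the fundamental class. ∎

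### 6.2. The fan

Fix a prime $n>p$. Let $q=p^e$ with $e\equiv1\pmod{n-1}$, so that $n\nmid q(q-1)$. We take $q$ sufficiently large in terms of $n$.

In $\mathbb P^2$ over $\mathbb F_q$, choose lines $G,H$, points $x_1,\dots,x_n\in G$ and $y_1,\dots,y_n\in H$, a further point $o$, and a line $L_0$ through $o$. Put
$$P=\{o,x_1,\dots,x_n,y_1,\dots,y_n\},\qquad Q=\mathbb P^2(\mathbb F_q)\setminus P.$$
The set $\mathcal S$ of *special lines* consists of
$$G,\quad H,\quad L_0,\quad L_1=\overline{ox_1},\quad L_2=\overline{oy_1},\quad L_{ij}=\overline{x_iy_j}.$$
We make the choices generally, which is possible for large $q$. Then special lines contain only the prescribed points of $P$, and no three of them meet outside $P$.

The set $\mathcal O$ of *ordinary lines* consists of all $\mathbb F_q$-lines that miss $P$. Each point of $Q$ lies on at least $q-2n$ of them. Put $\mathcal L=\mathcal S\cup\mathcal O$.

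Let $e_\ell$ be the basis vectors of $\mathbb Z^{\mathcal L}$, and let $\mathbf 1$ be their sum. For a point $z$, put $e_z=\sum_{\ell\ni z}e_\ell$. Define
$$N=\mathbb Z^{\mathcal L}/\langle\mathbf 1,\ e_x:x\in P\rangle,\qquad N'=\mathbb Z^{\mathcal S}/\langle e_x:x\in P\rangle,\qquad N''=\mathbb Z^{\mathcal O}/\langle\mathbf 1\rangle.$$
There is an exact sequence $0\to N'\to N\to N''\to0$. The vectors $e_x$ for $x\in P$ are independent over every field, as one sees from the coordinates $L_0$, $L_1$, $L_{1j}$, $L_{i1}$ in that order. So all three groups are lattices.

A linear form on $N'$ is a formal sum of special lines whose coefficients add to zero at each point of $P$. We use the forms
$$u_1=L_1+L_2-2L_0-L_{11},\qquad u_2=G+H-\sum_iL_{ii},\qquad u_3=G-\sum_iL_{i1}+nL_2-nL_0,$$
and the *rectangles* $L_{ij}-L_{ij'}-L_{i'j}+L_{i'j'}$.

Since $n$ is odd, these forms show that $e_\ell$ is primitive in $N'$ for each special $\ell$. Take two special lines, not both among $L_0,L_1,L_2$. Since $n\geq 3$, one of the forms is $\pm1$ on one of them and $0$ on the other. The forms $u_1,u_3$ show that any two of $e_{L_0},e_{L_1},e_{L_2}$ are independent over $\mathbb Q$. Hence:

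**(†)** Distinct special lines give distinct rays. For $z\in Q$, the vectors of the special lines through $z$ are independent in $N'\otimes\Lambda$ for every field $\Lambda$.

Let $\Sigma$ consist of the cones $\langle e_\ell,e_z\rangle\subset N_{\mathbb R}$, for $\ell\in\mathcal L$ and $z\in\ell\cap Q$, and their faces. Give the maximal cones weight one.

The cones with $\ell$ ordinary project isomorphically onto the maximal cones of the Bergman fan of $\mathcal O$ in $N''_{\mathbb R}$. For special $\ell$, the point $\alpha e_z+\beta e_\ell$ projects to $\alpha e_z$. This projection determines $\alpha$, and also $z$ if $\alpha>0$. So $\beta e_\ell$ is determined as well. With (†), this shows that $\Sigma$ is a simplicial fan. Its graph is connected.

*Condition (i).* The relations are
$$\sum_{\ell\ni z}e_\ell=e_z,\qquad\sum_{z\in\ell\cap Q}e_z=q\,e_\ell.$$
The second holds because $\sum_{z\in\ell(\mathbb F_q)}e_z=\mathbf 1+qe_\ell$ in $\mathbb Z^{\mathcal L}$.

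At the ray $e_z$, the ordinary lines through $z$ give part of a basis of $N''$. The special ones give part of a basis of $N'$, by (†).

At the ray $e_\ell$, the points of $\ell\cap Q$ partition $\mathcal O\setminus\{\ell\}$ into nonempty sets. So all but one of the $e_z$, together with $e_\ell$ if $\ell$ is ordinary, give part of a basis of $N''$. If $\ell$ is special, then $e_\ell$ is primitive in $N'$. This proves (i), and shows that $\Sigma$ is balanced.

*Condition (ii).* After we eliminate the $e_z$, the relation at $\ell$ becomes $\mathbf 1-\sum_{x\in\ell\cap P}e_x=0$. An ordinary line gives $\mathbf 1=0$. The lines $L_0$, $L_1$, $L_{1j}$, $L_{i1}$ then give $e_x=0$ for all $x\in P$. These are the defining relations of $N$.

### 6.3. Condition (iii)

Let $c(\ell,z)\in\Lambda$ be a cochain with $\sum c(\ell,z)\,e_\ell\wedge e_z=0$. We show that $c$ is a coboundary.

**Step 1: a functional equation.** Project to $\bigwedge^2N''\otimes\Lambda$. The kernel of $\bigwedge^2\Lambda^{\mathcal O}\to\bigwedge^2N''\otimes\Lambda$ consists of the elements $\gamma\wedge\mathbf 1$. So for some $\gamma$ we have
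$$c(m,z)-c(m',z)=\gamma(m)-\gamma(m')$$
whenever ordinary lines $m,m'$ meet at $z$. After subtracting a coboundary, we may assume that $c(m,z)=0$ for all ordinary $m$.

Write $c_\ell=c(\ell,\cdot)$ for special $\ell$. Now project to $(N'\wedge N)/\bigwedge^2N'\cong N'\otimes N''$, with coefficients in $\Lambda$. This gives:
$$\sum_{\ell\in\mathcal S}c_\ell(\ell\cap m)\,e_\ell\in N'\otimes\Lambda\quad\text{is independent of }m\in\mathcal O.\tag{$*$}$$
It suffices to show that each $c_\ell$ is constant.

Call a function *almost constant* if it is constant outside a set whose size is bounded in terms of $n$ only. We use the following observation.

*Pencil principle.* Suppose that a sum $\sum_{\ell\in\mathcal S}\gamma_\ell(\ell\cap m)$ is independent of $m\in\mathcal O$. Let $\ell^*\in\mathcal S$ and $z\in Q\setminus\ell^*$. Suppose that for each $\ell\neq\ell^*$, either $z\in\ell$ or $\gamma_\ell$ is almost constant. Then $\gamma_{\ell^*}$ is almost constant. To see this, let $m$ run through the ordinary lines through $z$.

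**Step 2: the form $u_1$.** Choose affine coordinates with $o$ the origin, $L_1$ and $L_2$ the axes, $L_0$ the diagonal, and $L_{11}$ at infinity. The ordinary lines are $aX+bY=1$, where $(a,b)\in\mathbb F_q^2$ avoids $2n$ lines. Two of the excluded lines are $a=0$ and $b=0$. The others miss the origin and are not parallel to $a=0$, $b=0$ or $a+b=0$.

Applying $u_1$ to $(*)$ gives
$$f(a)+g(b)+h(a+b)=\kappa(a/b).$$
Here $f,g,\kappa:\mathbb F_q^*\to\Lambda$ and $h:\mathbb F_q\to\Lambda$. In the evident coordinates, $f=c_{L_1}$, $g=c_{L_2}$, $h=-2c_{L_0}$, and $\kappa$ is $c_{L_{11}}$ plus a constant.

For $\lambda\in\mathbb F_q^*$ put $f_\lambda(a)=f(\lambda a)-f(a)$, and define $g_\lambda,h_\lambda$ likewise. Then
$$f_\lambda(a)+g_\lambda(b)+h_\lambda(a+b)=0$$
outside at most $4n$ lines of the kinds just described. Given $s,t\in\mathbb F_q$, choose $a$ so that this equation holds at the four points
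$$(a,-a),\quad(a+s,-a),\quad(a,t-a),\quad(a+s,t-a).$$
The alternating sum of these four equations, with $h_\lambda(0)=0$, shows that $h_\lambda$ is additive.

It follows that $(f_\lambda+h_\lambda)(a)+(g_\lambda+h_\lambda)(b)=0$ for all allowed pairs. Any two nonzero values of $a$ have a common allowed $b$, and conversely. So the two summands are constants $\phi(\lambda)$ and $-\phi(\lambda)$. Thus $\phi:\mathbb F_q^*\to(\Lambda,+)$ is a homomorphism, and on $\mathbb F_q^*$,
$$f+h=\phi+\text{const},\qquad g+h=-\phi+\text{const}.$$

If $\operatorname{char}\Lambda\ne p$, then every $h_\lambda$ vanishes, so $h$ is constant on $\mathbb F_q^*$. If $\operatorname{char}\Lambda=p$, then $h=\sum_\lambda h_\lambda+\text{const}$ on $\mathbb F_q^*$. In both cases $h$ is an additive function plus a constant on $\mathbb F_q^*$. Substituting into the original equation, with $a+b\ne0$, shows that $\kappa-\phi$ is almost constant.

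**Step 3: $\phi=0$.** Lift the points of $P$ to $\mathbb F_q^3$, and view each line $m$ as a linear form. The ratio $m(x_i)/m(y_j)$ depends only on $m\cap L_{ij}$. It identifies $L_{ij}\cap Q$ with $\mathbb F_q^*$. Put
$$d_{ij}=c_{L_{ij}}-\phi\big(m(x_i)/m(y_j)\big).$$
By Step 2, $d_{11}$ is almost constant.

For $i,j\ne1$, applying a rectangle to $(*)$ shows that $d_{11}-d_{1j}-d_{i1}+d_{ij}$ is independent of $m$. The pencil at $L_{1j}\cap L_{i1}$ shows that $d_{ij}$ is almost constant. Pencils at other points of $L_{1j}$ and of $L_{i1}$ then show the same for $d_{i1}$ and $d_{1j}$.

Now apply $u_2$ to $(*)$, using the lines $m=\xi+\lambda\xi'$ through $G\cap H$, where $\xi,\xi'$ are equations of $G,H$. The terms from $G$ and $H$ are constant. Each $m(x_i)/m(y_i)$ is a constant multiple of $\lambda$. So $n\phi(\lambda)$ is almost constant. Being a homomorphism, it is zero. Since also $(q-1)\phi=0$ and $n\nmid q-1$, we get $\phi=0$.

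**Step 4: conclusion.** All $c_{L_{ij}}$ are now almost constant. By $u_2$ and the pencil principle, so are $c_G$ and $c_H$.

If $\operatorname{char}\Lambda=n$, then this characteristic is neither $p$ nor $2$. Step 2 then shows that $c_{L_0},c_{L_1},c_{L_2}$ are almost constant. Otherwise $n$ is invertible in $\Lambda$. Then $u_3$ and the pencil principle give this for $c_{L_0}$ and $c_{L_2}$, and $u_1$ gives it for $c_{L_1}$.

Subtract constants so that all $c_\ell$ vanish outside a set $E$ of bounded size. An ordinary line missing $E$ shows that the vector in $(*)$ is zero. Given $z\in Q$, choose an ordinary line through $z$ that misses $E\setminus\{z\}$. Then $\sum_{\ell\ni z}c_\ell(z)e_\ell=0$, and (†) gives $c_\ell(z)=0$. This proves (iii), so Lemma 2 applies to $\Sigma$.

### 6.4. A non-normal realization

Work over $\overline{\mathbb F}_p$. Let $X$ be the blow-up of $\mathbb P^2$ at $P$, with the strict transforms of all lines of $\mathcal L$ removed. For $u\in M\subset\mathbb Z^{\mathcal L}$, the rational function $\chi^u=\prod\ell^{u_\ell}$ has order $\sum_{\ell\ni x}u_\ell=0$ along each exceptional curve $E_x$. So it is a unit on $X$. These units define a morphism $\psi:X\to T$. Let $Y$ be the closure of its image.

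Ratios of ordinary lines belong to $M$ and recover the map $X\to\mathbb P^2$. On $E_x$, the function $\chi^u$ has divisor $\sum_{\ell\ni x}u_\ell[\ell]$, which is nonzero for some $u$. Hence $\psi:X\to Y$ is birational and quasi-finite.

By (T2), $\operatorname{Trop}Y$ is the pushforward of the Bergman fan of $\mathcal L$. That fan has unimodular cones $\langle e_\ell,e_z\rangle$ of weight one, for $z\in\ell(\mathbb F_q)$ [MS, Ch. 4]. The cones with $z\in P$ are contracted. By (i), the others map to the cones of $\Sigma$ with lattice index one. So $\operatorname{Trop}Y=\Sigma$.

In $N$ we have
$$0=\sum_ie_{x_i}-\sum_je_{y_j}=e_{L_1}-e_{L_2}+n(e_G-e_H).$$
Therefore $u_{L_1}\equiv u_{L_2}\pmod n$ for every $u\in M$.

Let $\zeta$ be a primitive $n$th root of unity. Choose the coordinate on $E_o$ in which $L_0,L_1,L_2$ meet it at $1,\zeta,\zeta^{-1}$. The points $0$ and $\infty$ of $E_o$ lie in $X$, and
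$$\chi^u(0)/\chi^u(\infty)=\zeta^{\,u_{L_1}-u_{L_2}}=1\qquad\text{for all }u\in M.$$
So $\psi$ is not injective. If $Y$ were normal, Zariski's main theorem would make $\psi$ an open immersion. Hence $Y$ is not normal, which proves Theorem D. ∎

In particular $Y$ is not schön. By Theorem A, there is also an irreducible normal threefold of type $\Sigma$ at a point where the Gröbner and topological stratifications disagree.
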